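\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\last}{\mathsf{end}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dd}{\mathinner{.\,.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Suffix Random Access via Approximate Occurrences:\\ Fast Updates Below Square-Root Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
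In the asymmetric streaming model, an algorithm can read a reference $R$ of length $m$ at will, but sees a text $T$ only once. A \emph{suffix random access data structure} gives it constant-time access to the longest suffix of $T$ that occurs in $R$. Charalampopoulos, El Ghazi, Ellert, Gawrychowski, and Starikovskaya (2026) introduced this data structure and achieved update time $\tO(1+m^3/\tau^6)$ in $\tO(\tau)$ space. They also proved an $\tilde\Omega(m/\tau^3)$ lower bound and posed the problem of closing the gap.

We improve both bounds by polynomial factors.
\begin{itemize}
\item We achieve update time $\tO(1+\min\{m/\tau^2,\ m^3/\tau^{13/2}\})$, with the same query time and the same correctness guarantees. The space needed for polylogarithmic updates drops from $m^{1/2}$ to $m^{6/13}$. For all $\tau\le m^{2/5}$, the exponent of our update time is optimal unless the Fiat--Naor trade-off for function inversion can be improved.
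\item We prove an unconditional lower bound of $\tilde\Omega(m/\tau^{8/3})$ on the update time. It allows randomization and arbitrary query time.
\end{itemize}
The upper bound extends to suffixes with errors. It rests on the observation that an approximate occurrence in $R$ is enough to store a piece of the text exactly. We find such occurrences by sampling symbols and by synchronizing $R$ and $T$ with short random walks.
\end{abstract}

\section{Introduction}

A streaming algorithm pays for everything it remembers, whereas a read-only algorithm may revisit its input for free. The \emph{asymmetric streaming model} of Saks and Seshadhri~\cite{SS} (see also~\cite{AKO}) combines the two: a reference $R$ of length $m$ is read-only, and a text $T$ is streamed.

Charalampopoulos, El Ghazi, Ellert, Gawrychowski, and Starikovskaya~\cite{CEEGS} showed that one data structure transfers a large class of read-only pattern matching algorithms to this model. Their \emph{$(k-1)$-error suffix random access data structure} maintains access to the longest suffix of $T$ that consists of at most $k$ substrings of $R$ and $k-1$ further symbols. In $\tO(\tau)$ space, their main theorem gives update time $\tO(1+k^3m^3/\tau^6)$ and query time $\cO(1+\log k)$. For $k=1$, updates thus take polylogarithmic time once $\tau$ reaches $\sqrt m$. This is also the space needed to tabulate a fingerprint for every length-$\tau$ block of $R$, which suggests the following question.

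\begin{center}
\emph{Do polylogarithmic updates require $\sqrt m$ space?}
\end{center}

We show that they do not, and we lower the update time throughout the range below $\sqrt m$.

\subsection{Suffix Random Access Data Structures}

\paragraph{Upper bounds for suffix random access.} Our main result is the following.

\begin{theorem}\label{thm:main}
For every reference $R$ of length $m$ and all integers $1\le k\le\tau$, there is a streaming $(k-1)$-error suffix random access data structure with space $\tO(\tau)$, query time $\cO(1+\log k)$, and worst-case update time
\[
\tO\left(1+\min\left\{\frac{km}{\tau^2},\ \frac{k^{7/2}m^3}{\tau^{13/2}}\right\}\right).
\]
Preprocessing takes $\mathrm{poly}(m)$ expected time, after which the data structure is deterministic and correct on every text. Alternatively, preprocessing takes $\tO(m)$ time and succeeds with high probability.
\end{theorem}

The first term is the cube root of the bound in~\cite{CEEGS}, and it needs no function inversion. The second term is their bound divided by $\sqrt{\tau/k}$. It uses the inversion data structure of Fiat and Naor~\cite{FN} as a black box, so a better inverter would improve it (Theorem~\ref{thm:blackbox}). Table~\ref{tab} compares the results for $k=1$.

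\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \cite{CEEGS} & This paper\\
\hline
Update time & $1+\min\{m/\tau,\ m^3/\tau^6\}$ & $1+\min\{m/\tau^2,\ m^3/\tau^{13/2}\}$\\
Space for polylogarithmic updates & $m^{1/2}$ & $m^{6/13}$\\
Unconditional lower bound & $m/\tau^3$ & $m/\tau^{8/3}$\\
\hline
\end{tabular}
\caption{Bounds for $k=1$ and space $\tau$, up to polylogarithmic factors.}\label{tab}
\end{table}

\paragraph{Lower bounds for suffix random access.}
A reduction in~\cite{CEEGS} turns suffix random access into function inversion. It shows that, for $k=1$ and $\tau\le m^{2/5}$, any polynomial improvement of Theorem~\ref{thm:main} would beat the Fiat--Naor trade-off (Corollary~\ref{cor:conditional}). We also strengthen the unconditional bound.

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that the following holds for $S\ge C$ and $m\ge CS^2$. Consider a streaming $0$-error suffix random access data structure for binary strings that uses $S$ bits. Suppose that, for every reference of length $m$ and every text of length $S+7$, its updates read at most $U$ symbols of the reference in total, and it is correct after the last update with probability at least $0.99$. Then
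\[
U\ge \frac{m}{C\,S^{5/3}\log^{1/3}S}.
\]
\end{theorem}

Hence $\tO(\tau)$ space forces update time $\tilde\Omega(m/\tau^{8/3})$, even amortized, whatever the preprocessing time and the query time. The lower bounds of~\cite{CEEGS} also require fast queries.

\paragraph{Related work.}
The link between substring search and function inversion is due to Corrigan-Gibbs and Kogan~\cite{CK}, for a problem studied by G\'al and Miltersen~\cite{GM}. It has since produced small text indexes~\cite{BBM}. The best bound we know for locating a pattern of length $\ell$ in $\tO(\tau)$ space is $\tO(\ell+m^3/(\tau^3\ell^2))$, plus output-dependent terms. It comes from a preprint of Charalampopoulos et al., as quoted in~\cite{Tha}. At $\ell=\tau$, it again costs $m^3/\tau^6$ per symbol.

For inversion itself, Naor and Sieradzki~\cite{NS} recently saved a logarithmic factor. Golovnev, Guo, Peters, and Stephens-Davidowitz~\cite{GGPS} save a polynomial factor when the time exceeds the advice size. However, they rebuild a table larger than the advice at query time, so their gain is not available when working space counts.

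\subsection{Applications}
The reduction from asymmetric streaming to read-only pattern matching in~\cite{CEEGS} accepts any suffix random access data structure. Theorem~\ref{thm:main} therefore speeds up all of its instances, including circular pattern matching and matching under the Hamming and edit distances (Section~\ref{sec:app}).

\subsection{Discussion and Open Problems}
We do not close the gap completely. For $k=1$ and $\tau\ge m^{2/5}$, the conditional lower bound of~\cite{CEEGS} is $m^3/\tau^7$. Theorem~\ref{thm:main} does not reach it for $m^{2/5}<\tau<m^{6/13}$. In particular, the least space that allows polylogarithmic updates lies between $m^{3/8}$ and $m^{6/13}$, and conditionally it is at least $m^{3/7}$. The factor that we lose is the length $\sqrt\tau$ of our random walks.

There is little room left for unconditional bounds. An inverter matching Yao's lower bound~\cite{Yao} would give update time $\tO(1+m/\tau^{5/2})$ for $\tau\ge m^{1/4}$, by Theorem~\ref{thm:blackbox}. Ruling out such an inverter is a long-standing problem. Whether the exponent $8/3$ can be replaced by $5/2$ remains open.

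\section{Technical Overview}
Let $k=1$. The main task is to store, in $\tO(\tau)$ words, a substring $Q$ of $R$ of length $L\gg\tau$, without being told where it occurs.

\subsection{Upper Bounds for Random Access Data Structures}

\paragraph{Approximate occurrences.}
The solution in~\cite{CEEGS} searches for exact occurrences by inverting a fingerprint function. Each evaluation reads a whole fragment, and the authors identify this cost as the obstacle to a better bound. We avoid it by allowing $\tau$ mismatches, which we can afford to store. Strings with more mismatches are told apart by $\tO(L/\tau)$ sampled symbols, as in locality-sensitive hashing~\cite{IM} and in sublinear-time matching algorithms~\cite{AHIK,CGKKP}. We call the hash of these symbols a \emph{label}. Comparing the labels of $\tau$ consecutive shifts of $Q$ with those of every $\tau$-th position of $R$ takes $\tO(L+mL/\tau^2)$ time. This gives the first term of Theorem~\ref{thm:main}.

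\paragraph{Synchronization by random walks.}
To replace the scan with a few inversions, $Q$ and $R$ must select a common position in a range of length $\tau$. The synchronizing sets used in~\cite{CEEGS} inspect the whole range. We use Pollard's kangaroo method~\cite{Pol} with distinguished points~\cite{vOW}: a walk advances by a hash of the current label, and two walks merge after about $\sqrt\tau$ steps. Dinur, Keller, and Klein~\cite{DKK} and Boyle et al.~\cite{BDGIKK} used such walks to synchronize shifted strings that are random or far from periodic.

Our strings are arbitrary, so labels may repeat and the walks may fail to merge. But a repeated label reveals an approximate period of $Q$, and then we can store $Q$ without finding it in $R$. Either outcome is thus useful. Accessing an approximately periodic string needs a predecessor search. We make this search take constant time by compressing in two rounds.

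\subsection{Lower Bound for Random Access Data Structures}
We let $R$ contain all rotations of many random strings. The update procedure must then distinguish such a rotation from a fresh random text. The usual compression arguments only show that it must touch enough strings. We show in addition that a few probes per string are useless: after a random rotation, the probed bits are nearly uncorrelated with any short description of the text.

\section{Preliminaries}
We write $[i\dd j)$ for $\{i,\dots,j-1\}$ and index strings from $0$. The Hamming distance is denoted by $\Ham$. We work on a word RAM in which a position or a symbol from $[0\dd\sigma)$ fits in $\cO(1)$ words. Space is measured in words unless stated otherwise. It includes working space and excludes $R$. The notations $\tO$ and $\tilde\Omega$ hide factors polylogarithmic in $m\sigma\tau$. \emph{With high probability} (w.h.p.) means that the failure probability is an arbitrarily small inverse polynomial in $m$. We assume that $m$ exceeds a large constant, since otherwise a buffer of $\cO(k)$ symbols suffices.

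A \emph{window} of $R$ is a string $R[j\dd j+\ell)$ with indices taken modulo $m$. There are at most $m$ windows of each length, and every substring of $R$ is a window.

A string is \emph{$k$-factorizable} if it is a concatenation, in any order, of at most $k$ substrings of $R$ and at most $k-1$ single symbols. Such a string is shorter than $k(m+1)$, and its substrings are $k$-factorizable too.

\begin{definition}[{\cite{CEEGS}}]
After receiving $T[0\dd n)$, a streaming \emph{$(k-1)$-error suffix random access data structure} stores a \emph{support-length} $h\le n$ such that $h=n$ or $T[n-h-1\dd n)$ is not $k$-factorizable. Given $i\in[n-h\dd n)$, it returns $T[i]$. It may read $R$, but not $T$.
\end{definition}

\begin{fact}[{\cite{HMP,FW}}]\label{fact:dict}
From $n$ keys of $\cO(\log(m\tau))$ bits, one can build deterministically, in $\tO(n)$ time and space, a dictionary with constant lookup time and a predecessor data structure with query time $\cO(1+\log n/\log\log m)$.
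\end{fact}

\subsection{Hashing}
A Karp--Rabin fingerprint~\cite{KR} maps strings to integers of $\cO(\log(m\sigma))$ bits. Two distinct strings of the same length $m^{\cO(1)}$ get distinct fingerprints w.h.p. A fingerprint can be computed in one pass, and it can be moved along a string in constant time per position.

A \emph{universal} hash function into $[0\dd B)$ makes any two distinct keys collide with probability at most $1/B$~\cite{CW}. For our keys, it takes $\cO(1)$ space and evaluation time. The primes needed for both tools are found w.h.p.\ in $\tO(1)$ time by random trials.

\subsection{Function Inversion}
\begin{definition}
An \emph{inverter with exponent $c$} receives $\tau$ and evaluation access to a function $f\colon[0\dd N)\to[0\dd N)$, and builds a data structure in $\mathrm{poly}(N)$ steps. With probability at least $1/2$, the data structure finds a preimage of every value of $f$, deterministically and in $\tO(1+(N/\tau)^c)$ steps. Construction, storage, and queries use $\tO(\tau)$ space. An evaluation of $f$ counts as one step.
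\end{definition}

\begin{fact}[{Fiat and Naor~\cite{FN}; in this form in \cite[Section~3]{CEEGS}}]\label{fact:FN}
There is an inverter with exponent $3$ whose construction takes $\tO(N)$ steps.
\end{fact}

\section{Suffix Random Access Data Structures}\label{sec:ds}
In this section and the next, $\Delta$ is the largest power of four that does not exceed $\tau/k$, and
\[
t=\left\lceil\frac{m}{\tau\Delta}\right\rceil .
\]
Thus $\tau/4<k\Delta\le\tau$ and $t\le 1+4km/\tau^2$. The \emph{level lengths} are $\Delta,16\Delta,16^2\Delta,\dots$

A \emph{view} of a string $X$ is an immutable data structure that returns any requested symbol of $X$, reading $R$ but not $X$. A view is \emph{light} if it takes $\tO(\Delta)$ space and answers in constant time. For example, a copy of a string of length $\cO(\Delta)$ is a light view.

\begin{definition}
A \emph{block compressor of cost $u\ge1$} is a data structure of size $\tO(\tau)$ with the following deterministic procedure. Its input is a level length $L\le m$ and random access to at most $32k$ strings of length $L$. In $\tO(kLu)$ time and $\tO(\tau)$ space, it returns for each string either a light view or a failure. The compressor is \emph{complete} if it never fails on a substring of $R$.
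\end{definition}

\subsection{Reduction from Streaming to Block Compression}

\begin{lemma}\label{lem:offline}
Suppose that we have a complete block compressor of cost $u$ and random access to a string $X$ of length $n\le k(m+1)$. In $\tO(nu)$ time and $\tO(\tau)$ space, we can compute a number $h\le n$ and a view of the last $h$ symbols of $X$ with query time $\cO(1+\log k)$. Either $h=n$, or the suffix of length $h+1$ is not $k$-factorizable.
\end{lemma}

\begin{proof}
We give a procedure that builds a view of $X$ or aborts, and that never aborts if $X$ is $k$-factorizable. If it aborts on $X$, a binary search over suffixes finds an $h$ such that it succeeds at length $h$ and aborts at length $h+1$.

If $n\le\tau$, we copy $X$. Otherwise, let $L$ be the smallest level length with $kL\ge n$, so that $kL<16n$. Cut $X$ into at most $k$ blocks of length $L$, where the last block may be shorter. If $L\le m$, run the compressor on the full-length blocks. Call a block \emph{unresolved} if it has not received a view. If more than $2k$ blocks are unresolved, abort. Otherwise, cut the unresolved blocks into at most $32k$ blocks for the level length $L/16$, and repeat. On reaching length $\Delta$, copy the blocks.

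Suppose that $X$ is $k$-factorizable. There are at most $2k-2$ boundaries between its factors. A block of length at least $2$ with no boundary inside it is a substring of $R$. Only one block per level can be short, so fewer than $2k$ blocks per level are unresolved.

The procedure takes $\tO(nu)$ time and partitions $X$ into $\cO(k\log m)$ blocks with light views. By Fact~\ref{fact:dict}, a query finds its block in $\cO(1+\log k)$ time.
\end{proof}

The next step is a variant of the de-amortization in~\cite{CEPP,CEEGS}.

\begin{theorem}\label{thm:stream}
A complete block compressor of cost $u$ yields a deterministic streaming $(k-1)$-error suffix random access data structure with space $\tO(\tau)$, query time $\cO(1+\log k)$, and worst-case update time $\tO(u)$.
\end{theorem}

\begin{proof}
Let $n$ be the number of symbols received. We keep the last symbol and a boundary $a$, initially $0$. The support-length is $n-a$. The invariant is that $a=0$ or $T[a-1\dd n)$ is not $k$-factorizable. Appending a symbol preserves it. So does the assignment $a\gets\max\{a,n-k(m+1)\}$, which we perform after each arrival.

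\paragraph{Maintaining views.}
For each \emph{scale} $j$ with $0\le j\le\lceil\log_2(k(m+1))\rceil$, we run a sequence of jobs. Whenever $n$ equals a multiple $e$ of $2^j$, including $e=0$, a job starts. It applies Lemma~\ref{lem:offline} to
\[
X=T[\max\{a,e-2^{j+2}\}\dd e).
\]
The job reads $X$ through the symbol and the views that are current when it starts, and we retain these until it ends. We spread its $\tO(2^ju)$ steps over the next $2^j$ arrivals.

At time $e+2^j$, its output becomes the current view of scale $j$. If this view covers only $h<|X|$ symbols, we set $a\gets\max\{a,e-h\}$. This preserves the invariant, because $T[e-h-1\dd e)$ is not $k$-factorizable. Within an update, jobs end before new ones start.

\paragraph{Answering queries.}
Once $n\ge2^j$, the current view of scale $j$ covers $T[\max\{a,e-2^{j+2}\}\dd e)$ for some $e$ with $n-2^{j+1}<e\le n-2^j$. Given $i\in[a\dd n-1)$, we compute $j=\lfloor\log_2(n-i)\rfloor-1$ in constant time~\cite{FW}. Then $2^{j+1}\le n-i<2^{j+2}$, so $e-2^{j+2}\le i<e$, and the view of scale $j$ returns $T[i]$. By induction on $n$, this also shows that every job can read its input.

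At any time there are $\tO(1)$ jobs, each retaining $\tO(1)$ views. The space and time bounds follow.
\end{proof}

\subsection{Isolating the Computational Challenge: Alignments}
Let $Q$ have length $L$, let $1\le M\le L/2$, and put $\ell=L-M$. For $0\le i\le M$, write $Q_i=Q[i\dd i+\ell)$. The \emph{margins} of $Q$ are its prefix and its suffix of length $M$.

\begin{definition}
An \emph{$(M,d)$-alignment} of $Q$ is one of the following:
\begin{itemize}
\item an \emph{approximate occurrence}, that is, a pair $(i,j)$ with $\Ham(Q_i,R[j\dd j+\ell))\le d$;
\item an \emph{approximate period}, that is, a pair $i'<i$ with $\Ham(Q_{i'},Q_i)\le d$.
\end{itemize}
\end{definition}

A proposed alignment can be checked in $\cO(L)$ time. We always check it before use, so our compressors never return an incorrect view, whatever their random choices.

\begin{lemma}\label{lem:view}
Suppose that we have light views of both margins of $Q$ and an $(M,d)$-alignment of $Q$. We can build a light view of $Q$ in $\tO(L+\Delta)$ time and $\tO(\Delta)$ space in each of the following cases:
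\begin{enumerate}
\item[(a)] the alignment is an approximate occurrence and $d\le\Delta$;
\item[(b)] $L\le r^4\Delta$ and $d\le\Delta/r$ for some integer $r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every position outside the margins lies in $[i\dd i+\ell)$. For an approximate occurrence, we store $i$, $j$, and a dictionary of the mismatches (Fact~\ref{fact:dict}). It remains to treat an approximate period in case~(b).

Let $p=i-i'$. Call $y\in[i\dd i+\ell)$ a \emph{break} if $Q[y]\ne Q[y-p]$. We store the at most $d$ breaks with their symbols. Consider a query $y\in[i\dd i+\ell)$. If some break $z\le y$ satisfies $z\equiv y\pmod p$, then $Q[y]=Q[z]$ for the largest such $z$. Otherwise, $Q[y]=Q[i'+((y-i')\bmod p)]$, and this position lies in the left margin.

To find $z$, give each position $y$ the key $(y\bmod p)\lceil L/p\rceil+\lfloor y/p\rfloor$, which is less than $2r^4\Delta$. We search for the predecessor of this key among the keys of the breaks, and check its residue class. The search uses a trie. Its root is an array of $2\Delta$ cells, each responsible for $r^4$ consecutive values. A cell that contains a key and is responsible for more than one value points to an array of $r$ cells, which split its range evenly. Every other cell stores the predecessor common to its range. The trie has at most five levels and $\cO(\Delta+dr)=\cO(\Delta)$ cells.
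\end{proof}

We find alignments using functions that we call \emph{labellings}. A labelling of length-$\ell$ strings is \emph{$d$-sound} if any two length-$\ell$ windows of $R$ with equal labels are at Hamming distance at most $d$.

\begin{lemma}\label{lem:label}
Let $0\le d<\ell\le m$. In $\tO(m)$ time, we can draw a labelling $\lab$ of length-$\ell$ strings that is $d$-sound w.h.p. It takes $\tO(1)$ space, its labels have $\cO(\log(m\sigma))$ bits, and it can be evaluated in $\tO(\ell/(d+1))$ time.
\end{lemma}

\begin{proof}
Take a prime $p$ with $\ell\le p\le2\ell$, and let $q=\lceil p/(d+1)\rceil\le p$. For uniform $\alpha,\beta\in[0\dd p)$, the positions $(\alpha i+\beta)\bmod p$ with $i\in[0\dd q)$ are uniform and pairwise independent. Suppose that two strings have more than $d$ mismatches, and let $Z$ count the sampled positions that are mismatches. Then $\E Z\ge1$ and $\E Z^2\le\E Z+(\E Z)^2$, so $\Pr[Z>0]\ge(\E Z)^2/\E Z^2\ge1/2$.

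Draw $\Theta(\log m)$ independent pairs $(\alpha,\beta)$. The label of a string is the Karp--Rabin fingerprint of the sequence of its symbols at all sampled positions below $\ell$. A union bound over the pairs of windows proves soundness.
\end{proof}

\subsection{A Simple Compressor via Scanning}

\begin{theorem}\label{thm:scan}
In $\tO(m)$ time, we can build a block compressor of cost $t$ that is complete w.h.p.
\end{theorem}

\begin{proof}
Strings of length $\Delta$ are copied. For each larger level length $L\le m$, let $M=d=\Delta$ and draw a labelling for the length $\ell=L-\Delta$.

Given a batch, compute $\lab(Q_i)$ for every string $Q$ in it and every $i\in[0\dd\Delta)$. Keep these $\cO(\tau)$ entries in a search tree. For each multiple $j<m$ of $\Delta$, look up $\lab(R[j\dd j+\ell))$ and remove all entries with this label. When an entry $(Q,i)$ is the first one removed for $Q$, propose the approximate occurrence $(i,j)$. If it passes the check, copy the margins and apply Lemma~\ref{lem:view}(a).

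If $Q=R[j_0\dd j_0+L)$, then $j_0+i$ is a multiple of $\Delta$ for some $i\in[0\dd\Delta)$. Hence $Q$ receives a proposal. Every $Q_i$ is a window of $R$, so the proposal is valid whenever the labelling is sound.

We evaluate $\cO(k\Delta+m/\Delta)$ labels in $\tO(L/\Delta)$ time each, and check at most $32k$ proposals. The total time is $\tO(kL+mL/\Delta^2)=\tO(kLt)$, since $k\Delta>\tau/4$.
\end{proof}

\section{Alignments via Function Inversion}

\subsection{Synchronizing Walks}
Fix an integer $s\ge1$ and a function $\psi$ from labels to $[0\dd12s^2)$. Suppose that every position carries a label. A \emph{walk} begins at a given position and proceeds as follows. At position $i$, let $v$ be the value of $\psi$ on the label of $i$. The walk ends if $v<s$ or if $i$ is the $36s$-th position it visits. Otherwise, it moves to $i+1+(v\bmod s)$. A walk that starts in $[0\dd s^2)$ stays in $[0\dd37s^2)$.

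Two walks \emph{meet} if they end at the same position. They \emph{find a repeat} if two distinct positions, each visited by at least one of them, have equal labels.

\begin{lemma}\label{lem:walk}
Fix arbitrary labels and two starting positions in $[0\dd s^2)$. If $\psi$ is a uniformly random function, then with probability at least $0.65$ the two walks meet or find a repeat.
\end{lemma}

\begin{proof}
First consider \emph{ideal} walks, for which every position has its own independent uniform value $v$. The \emph{step} $1+(v\bmod s)$ is uniform in $\{1,\dots,s\}$. The position is \emph{flagged} if $v<s$, which happens with probability $1/(12s)$, independently of the step.

Let both walks continue forever, and let $Z$ be the number of positions visited by exactly one of them. To bound $Z$, repeatedly advance the walk that is behind until the two coincide. The positions that we leave are increasing, so every move uses a fresh step, and $Z$ is the number of moves.

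While the gap exceeds $s$, a move shrinks it by $(s+1)/2$ in expectation, and the total decrease is less than $s^2$. By Wald's identity, this phase has at most $2s$ moves in expectation. Once the gap is in $\{1,\dots,s\}$, a move closes it with probability $1/s$ and otherwise leaves it in that range. Hence $\E Z\le3s$.

The probability that one of these $Z$ positions is flagged is at most $3s/(12s)=1/4$. For each walk, the probability that none of its first $36s$ positions is flagged is at most $e^{-3}$. If none of these events occurs, both walks end at the first flagged position of their common part. So the ideal walks meet with probability at least $3/4-2e^{-3}>0.65$.

Now run the real walks one after the other and sample $\psi$ lazily. When a label is seen for the first time, give it the ideal value of the current position. Unless the real walks find a repeat, they coincide with the ideal walks.
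\end{proof}

We replace the random function with a sum of table lookups, in the spirit of Siegel~\cite{Sie}.

\begin{lemma}\label{lem:hash}
There is a distribution of functions $\psi$, stored in $\tO(s)$ space and evaluated in $\tO(1)$ time, under which Lemma~\ref{lem:walk} holds with probability at least $0.64$.
\end{lemma}

\begin{proof}
Let $q=\lceil\log_2(7200s)\rceil$. Draw independent universal hash functions $g_1,\dots,g_q$ into $[0\dd144s)$. Draw tables $B_1,\dots,B_q$, each with $144s$ independent uniform entries from $[0\dd12s^2)$. Let $\psi(y)=\sum_jB_j[g_j(y)]\bmod12s^2$.

Fix a set of at most $72s$ labels. In each table, a given label shares its cell with another label of the set with probability at most $1/2$. So, with probability at least $1-72s\cdot2^{-q}\ge0.99$, every label has a cell of its own in some table. In that case, the values of $\psi$ on the set are independent and uniform.

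An outcome of the two walks is an assignment of values to a fixed set of at most $72s$ labels. Every outcome therefore has at least $0.99$ times the probability that it has under a random function. Finally, $0.99\cdot0.65>0.64$.
\end{proof}

\subsection{Reducing Alignment to Function Inversion}

\begin{lemma}\label{lem:align}
Assume that there is an inverter with exponent $c$. Let $s\ge1$, $M=37s^2$, $2M\le L\le m$, and $0\le d<L/2$. We can preprocess $R$ so that, given a string $Q$ of length $L$, a deterministic procedure returns an $(M,d)$-alignment or fails. It takes time
\[
\tO\left(L+\frac{sL}{d+1}\left(1+\Big(\frac{m}{s^2\tau}\Big)^{c}\right)\right),
\]
and the total space is $\tO(\tau+s)$. W.h.p.\ over the preprocessing, it fails on no substring of $R$.
\end{lemma}

\begin{proof}
Draw a labelling for the length $\ell=L-M$, and assume that it is $d$-sound. Position $j$ of $R$ gets the label of the window $R[j\dd j+\ell)$, and position $i\le M$ of $Q$ gets the label of $Q_i$. Let $N=\lceil m/s^2\rceil$. We prepare $\Theta(\log m)$ independent trials.

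\paragraph{Preprocessing a trial.}
Draw independently a function $\psi$ from Lemma~\ref{lem:hash}, uniform numbers $\theta,a,b\in[0\dd s^2)$, and a universal hash function $g$ from labels to $[0\dd100N)$. For $x\in[0\dd100N)$, let $\last(x)$ be the end of the walk in $R$ that starts at $\theta+(x\bmod N)s^2$. Let $f(x)$ be the value of $g$ on the label of $\last(x)$. One evaluation of $f$ takes $\tO(sL/(d+1))$ time. Build the inverter for $f$.

\paragraph{Running a trial.}
Run the walks in $Q$ from $a$ and from $b$. If they find a repeat $i'<i$, propose it as an approximate period. Otherwise, let $i$ be the end of the walk from $a$, and invert $f$ at $g(\lab(Q_i))$. If this returns some $x$, propose the approximate occurrence $(i,\last(x))$. We stop the inverter if it exceeds its time or space bound, and we return any proposal that passes the check. The claimed time and space bounds follow.

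\paragraph{Success probability.}
Fix $Q=R[j_0\dd j_0+L)$ and let $a^*=(\theta-j_0)\bmod s^2$. Let $E_1$ be the event that the walks in $Q$ from $a$ and $b$ find a repeat. Let $E_2$ be the event that the walks in $Q$ from $a$ and $a^*$ meet. The triples $(\psi,a,b)$ and $(\psi,a,a^*)$ have the same distribution. Lemma~\ref{lem:hash} thus gives $\Pr[E_1]+\Pr[E_2]\ge0.64$, and so $\Pr[E_1\cup E_2]\ge0.32$.

If $E_1$ occurs, the proposed period is valid by soundness. Suppose that only $E_2$ occurs. We have $j_0+a^*=\theta+x^*s^2$ for some $x^*\in[0\dd N)$. The walk in $R$ from this position is a translate of the walk in $Q$ from $a^*$. Hence $\last(x^*)$ has label $\lab(Q_i)$, and the value that we invert has a preimage.

The positions $\last(x)$ have at most $N$ distinct labels, and $g$ is independent of the walks. With probability at least $0.99$, none of these labels other than $\lab(Q_i)$ is mapped to $g(\lab(Q_i))$. Given $f$, the inverter works with probability at least $1/2$. If both hold, the returned position $\last(x)$ has label $\lab(Q_i)$, and the proposal is valid by soundness.

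A trial therefore succeeds with probability at least $0.32\cdot0.99/2>0.15$. A union bound over the at most $m$ substrings of length $L$ completes the proof.
\end{proof}

\subsection{Obtaining Suffix Random Access Data Structures}

\begin{lemma}\label{lem:compressor}
Assume that there is an inverter with exponent $c\ge1$, and that $m\le\tau^4$. Then we can build a block compressor of cost $1+t^c/\sqrt\Delta$ that is complete w.h.p.
\end{lemma}

\begin{proof}
We process the strings of a batch one at a time. Let $L^*$ be the smallest level length that is at least $t\Delta$. Then $m/\tau\le L^*<16t\Delta$. Write the given level length as $L=r^4\Delta$, where $r$ is a power of two. If $r\le8$, we copy the string $Q$. Assume that $r\ge16$.

\paragraph{Case $L\le L^*$.}
Here $r^4<16t$. Let $d=\lfloor\Delta/r\rfloor$, so that $L/(d+1)\le r^5$. We compress in two rounds.

First, apply Lemma~\ref{lem:align} to $Q$ with $s=r\sqrt\Delta$. The margins have length $37r^2\Delta\le L/2$. We have $m/(s^2\tau)\le t/r^2$, and $1+(t/r^2)^c=\cO(t^c/r^2)$ because $r^2<4t$ and $c\ge1$. The time is therefore
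\[
\tO\big(L+r\sqrt\Delta\cdot r^5\cdot t^c/r^2\big)=\tO\big(L+Lt^c/\sqrt\Delta\big).
\]
The space is $\tO(\tau)$, because $s^4<16t\Delta^2\le16(m+\tau^2)\le32\tau^4$.

Second, apply Lemma~\ref{lem:align} to each margin, with $s=\sqrt\Delta$ and the same $d$. This takes $\tO(r^2\Delta+\sqrt\Delta\,r^3t^c)$ time, which is within the same bound. The new margins have length $37\Delta$, and we copy them. Lemma~\ref{lem:view}(b) gives light views of the two margins of $Q$, and then a light view of $Q$. If $Q$ is a substring of $R$, then so are its margins, and all three calls succeed.

\paragraph{Case $L>L^*$.}
Here a table suffices, as in the simple solution of~\cite[Section~4]{CEEGS}. Let $M=L^*$ and $\ell=L-M$. During preprocessing, we store in sorted order the fingerprints of the windows $R[j\dd j+\ell)$, for all multiples $j<m$ of $M$. There are at most $\tau$ of them, and computing them takes $\tO(m)$ time. W.h.p., distinct length-$\ell$ windows have distinct fingerprints.

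Given $Q$, we look up the fingerprints of $Q_0,\dots,Q_{M-1}$ in $\tO(L)$ total time. If $Q$ is a substring of $R$, there is a hit, and the first hit gives an approximate occurrence with $d=0$. We compress the margins, which have length $L^*$, as described above and apply Lemma~\ref{lem:view}(a).

There are $\cO(\log m)$ level lengths, so all preprocessed data fit in $\tO(\tau)$ space.
\end{proof}

\begin{theorem}\label{thm:blackbox}
Assume that there is an inverter with exponent $c\ge1$. For $1\le k\le\tau$ and $\tau\ge m^{1/4}$, there is a streaming $(k-1)$-error suffix random access data structure with space $\tO(\tau)$, query time $\cO(1+\log k)$, and worst-case update time
\[
\tO\big(1+\sqrt{k/\tau}\cdot(km/\tau^2)^c\big).
\]
Its preprocessing takes $\mathrm{poly}(m)$ expected time and makes no error.
\end{theorem}

\begin{proof}
Build the compressor of Lemma~\ref{lem:compressor}. Test its completeness by running it on every substring of $R$ whose length is a level length, and restart if the test fails. This takes $\mathrm{poly}(m)$ expected time and $\tO(\tau)$ space. Then apply Theorem~\ref{thm:stream}, using $t\le1+4km/\tau^2$ and $\Delta>\tau/(4k)$.
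\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $t^4>\Delta$, then $t<t^3/\sqrt\Delta$. We use Theorems~\ref{thm:scan} and~\ref{thm:stream}, after checking the soundness of the labellings by brute force and restarting if necessary. If $t^4\le\Delta$, then $m\le t\tau\Delta\le\tau^3$, and we use Theorem~\ref{thm:blackbox} with Fact~\ref{fact:FN}. In both cases, the update time is $\tO(1+\min\{t,t^3/\sqrt\Delta\})$, which is the claimed bound.

For the faster preprocessing, we omit the checks. Only the construction of the inverters needs attention. By Fact~\ref{fact:FN}, Lemma~\ref{lem:align} spends $\tO(mL/(s(d+1)))$ time on them. In both rounds, this is $\tO(mr^4/\sqrt\Delta)=\tO(mt/\sqrt\Delta)$, which is $\tO(m)$ when $t^4\le\Delta$.
\end{proof}

Since views are never incorrect, $\lambda$ independent copies of the compressor reduce the failure probability of the fast preprocessing to $2^{-\lambda}$, at a factor $\lambda$ in time and space.

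\section{Lower Bounds}

\subsection{Conditional Optimality in Small Space}

\begin{fact}[{\cite[Section~6]{CEEGS}}]\label{fact:reduction}
Let $0<\chi<1$ and $\delta>0$ be constants. Suppose that a $0$-error suffix random access data structure uses $\cO(m^\chi)$ bits, has query time $\tO(m^\delta)$, and processes any text of length at most $m^\chi\log m$ in $\tO(m^{\chi+\delta})$ time. Then functions $[0\dd N)\to[0\dd N)$ can be inverted non-uniformly in time $\tO(N^{(\chi+\delta)/(1-\chi)})$, using $\tO(N^{\chi/(1-\chi)})$ space for storage and queries.
\end{fact}

\begin{corollary}\label{cor:conditional}
Let $0<\chi\le2/5$ and $0<\delta<1-2\chi$ be constants. A streaming $0$-error data structure with $\cO(m^\chi)$ bits and with update and query time $\tO(m^\delta)$ would give non-uniform function inversion in time $N^{1-\Omega(1)}$ and space $\tO(N^{2/3})$.
\end{corollary}

\begin{proof}
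Apply Fact~\ref{fact:reduction}, noting that $\chi+\delta<1-\chi$ and $\chi/(1-\chi)\le2/3$.
\end{proof}

In this much space, Fact~\ref{fact:FN} gives no polynomial gain over exhaustive search. Thus the exponent $1-2\chi$ achieved by Theorem~\ref{thm:main} is conditionally optimal.

\subsection{Rotations Hide Probed Bits}
The rest of this section proves Theorem~\ref{thm:lower}, and its notation is independent of the preceding sections. For $B\in\{0,1\}^n$, let $\rot^s(B)$ be its rotation by $s$ positions. For a nonempty set $\cA\subseteq\{0,1\}^n$, let $\mu(\cA)=|\cA|/2^n$. For an assignment $\rho$ to some of the $n$ bits, define
\[
\lambda_\cA(\rho)=\frac{\Pr[\rot^s(B)\in\cA\mid B\text{ agrees with }\rho]}{\mu(\cA)},
\qquad
\phi_\cA(\rho)=\max\{0,\,1-\lambda_\cA(\rho)\},
\]
where $B$ and $s\in[0\dd n)$ are uniform and independent. Note that $0\le\phi_\cA\le1$. The next lemma uses the fact that short, randomly shifted probe sequences rarely intersect, which also underlies the lower bounds in~\cite{DKK}.

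\begin{lemma}\label{lem:rotation}
Let $\mu(\cA)\ge2^{-\beta}$. Let $\rho$ be the assignment read by a decision tree of depth at most $b$ on a uniform string $B$. For every integer $K\ge1$,
\[
\E\,\phi_\cA(\rho)\le\sqrt{\beta/K}+Kb^2/n .
\]
\end{lemma}

\begin{proof}
Let $P$ be the distribution of $\rho$. Let $P'$ be the distribution of the assignment read on $\rot^{-s}(Q)$, for uniform $Q\in\cA$ and uniform $s$. By Bayes' rule, $P'(\rho)=P(\rho)\lambda_\cA(\rho)$. Hence $\E\,\phi_\cA(\rho)$ is the total variation distance between $P$ and $P'$.

Draw independent uniform shifts $s_1,\dots,s_K$. Let $Y_i$ consist of $s_i$ and the assignment read on $\rot^{-s_i}(Q)$. Compare two experiments: $Q$ is uniform in $\cA$ in the first, and uniform in $\{0,1\}^n$ in the second. The relative entropy of $(Y_1,\dots,Y_K)$ in the first with respect to the second is at most $\beta$. By the chain rule and Pinsker's inequality, there is an $i$ for which the two conditional distributions of $Y_i$ given $Y_1,\dots,Y_{i-1}$ are at expected distance at most $\sqrt{\beta/K}$. Here the expectation is over the history in the first experiment.

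In the second experiment, a history fixes at most $Kb$ bits of $Q$ and leaves the others uniform. Take a fresh uniform string $B'$, independent of $s_i$, and fill the unfixed bits of $Q$ from $\rot^{s_i}(B')$. The $i$-th run agrees with the run on $B'$ unless one of the at most $b$ positions read in $B'$ is rotated onto a fixed bit. This has probability at most $Kb^2/n$. So, for every history, the $i$-th assignment in the second experiment is within distance $Kb^2/n$ of $P$.

In the first experiment, the $i$-th assignment has distribution $P'$. Averaging over histories and applying the triangle inequality proves the lemma.
\end{proof}

\subsection{Recognizing Rotations}
Let $A=(A_1,\dots,A_v)$ be a tuple of strings in $\{0,1\}^n$. A \emph{$b$-probe tester} assigns to every $Q\in\{0,1\}^n$ a decision tree $D_Q$ that reads at most $b$ bits of $A$ and then accepts or rejects. A \emph{positive query} is $\rot^s(A_x)$ for uniform $x$ and $s$. A \emph{negative query} is a uniform string. Let $\err(A)$ be the probability of rejecting a positive query plus the probability of accepting a negative query.

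To handle preprocessing, we need a fixed tester to be accurate on only an exponentially small fraction of the tuples. We prove this by playing many queries in a row, following the multi-instance method~\cite{CGLQ}; see also the related presampling method~\cite{Unr,CDGS}.

\begin{lemma}\label{lem:tester}
There are constants $\gamma>0$ and $n_0$ such that the following holds whenever $n_0\le n\le v$, $b\ge1$, and $b^3\log_2(vn)\le\gamma n$. For every $b$-probe tester and uniform $A$,
\[
\Pr[\err(A)\le0.1]\le2^{-v/100}.
\]
\end{lemma}

\begin{proof}
A \emph{transcript} $\pi$ is a list of at most $b$ positions in $A$ with their values, followed by a verdict. The number of transcripts is $F\le2(2vn+1)^b\le(vn)^{3b}$. Let $\cA_\pi$ be the set of strings $Q$ such that $\pi$ is a root-to-leaf path of $D_Q$. This set does not depend on $A$. Call $\pi$ \emph{common} if $\mu(\cA_\pi)\ge1/(100F)$.

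Apply Lemma~\ref{lem:rotation} with $\beta=10b\log_2(vn)$ and $K=\lceil10^4\beta\rceil$. If $\gamma$ is small enough, then for every common $\pi$ and every tree of depth at most $b$,
\begin{equation}\label{eq:small}
\E\,\phi_{\cA_\pi}(\rho)\le0.02 .
\end{equation}
For small $\gamma$, we also have $b\le0.01v$ and $\log_2F\le0.01v$.

\paragraph{The game.}
Draw $A$ uniformly and play $I=\lfloor v/50\rfloor$ rounds. In each round, a fair coin decides whether the query $Q$ is positive or negative, and $Q$ is drawn accordingly. For a positive query, we reveal the whole string $A_x$ from which it comes. Then we run $D_Q$ and reveal the bits it reads. The round is \emph{won} if the verdict matches the coin. Given the history, all unrevealed bits remain independent and uniform.

Let $\rho_x$ be the revealed part of $A_x$. The string $A_x$ is \emph{open} until it is chosen for a positive query or is about to have its $(b+1)$-th bit revealed. From then on it is \emph{closed}. The trees read at most $Ib$ bits in total, so at most $2I\le0.04v$ strings are ever closed. Call a history \emph{bad} if, for some common $\pi$,
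\[
\sum_{x\text{ open}}\phi_{\cA_\pi}(\rho_x)\ge0.1v .
\]

\paragraph{Bad histories are rare.}
Fix a common $\pi$ and write $\phi=\phi_{\cA_\pi}$. For an assignment $\rho$ to at most $b$ bits, let $V(\rho)$ be the maximum of $\E[1+\phi(\rho')]$ over all adaptive ways of extending $\rho$ to an assignment $\rho'$ of at most $b$ bits, where the new bits are uniform. Then $V(\rho)\ge1+\phi(\rho)\ge2^{\phi(\rho)}\ge1$, and $V(\emptyset)\le1.02$ by~\eqref{eq:small}.

Revealing one more bit of an open string does not increase its value $V$ in expectation. Closing a string removes a factor of at least $1$ from $\prod_{x\text{ open}}V(\rho_x)$. This product is therefore a nonnegative supermartingale, with initial value at most $1.02^v$. By the maximal inequality, it ever reaches $2^{0.1v}$ with probability at most $1.02^v\,2^{-0.1v}\le2^{-0.07v}$. A union bound over $\pi$ shows that a bad history occurs with probability at most $2^{-0.06v}$.

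\paragraph{Other histories give little advantage.}
Condition on a history, at the start of a round, that is not bad. On a negative query, the transcript $\pi$ occurs with probability
\[
p_\pi=\mu(\cA_\pi)\cdot\Pr[A\text{ agrees with }\pi\mid\text{history}].
\]
Transcripts that are not common have total probability at most $0.01$.

Now let $\pi$ be common, and suppose that it reads no bit of $A_x$. The strings are independent given the history. So, on a positive query from $A_x$, the transcript $\pi$ occurs with probability exactly $p_\pi\lambda_{\cA_\pi}(\rho_x)$. At least $0.95v$ strings are open and not read by $\pi$. Since $\lambda_{\cA_\pi}\ge1-\phi_{\cA_\pi}$, the sum of $\lambda_{\cA_\pi}(\rho_x)$ over them is at least $0.85v$. Hence $\pi$ occurs on a positive query with probability at least $0.85p_\pi$.

If a negative query is rejected with probability $\nu$, then a positive query is rejected with probability at least $0.85(\nu-0.01)\ge\nu-0.16$. The round is thus won with probability at most $0.58$.

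\paragraph{Conclusion.}
All rounds are won with probability at most $0.58^I+2^{-0.06v}$. For a fixed $A$ with $\err(A)\le0.1$, however, the rounds are independent and each is won with probability at least $0.95$. Therefore
\[
\Pr[\err(A)\le0.1]\le\frac{0.58^I+2^{-0.06v}}{0.95^I}\le2^{-0.7I}+2^{-0.05v}\le2^{-v/100}
\]
for large enough $v$.
\end{proof}

\subsection{The Unconditional Bound}
We now extract a tester from a data structure. Hiding a random subset of the input is a standard step in lower bounds for inversion~\cite{DTT}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n=S+7$, $N=\lfloor m/(2n)\rfloor$, and $v=200S$. For large $C$, we have $n_0\le n\le v\le N$. Draw independent uniform strings $A_1,\dots,A_N\in\{0,1\}^n$, and let
\[
R=A_1A_1\,A_2A_2\cdots A_NA_N\,0^{m-2nN}.
\]
Given $Q\in\{0,1\}^n$, feed it to the data structure as the text, and accept if the final support-length is $n$.

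Every rotation of an $A_x$ occurs in $R$, so it is rejected with probability at most $0.01$. Now fix $R$ and the random coins. If the data structure accepts $Q$ and is correct, then its final state determines $Q$, because all symbols of $Q$ can be queried. This can happen for at most $2^S$ strings. So a uniform $Q$ is accepted with probability at most $0.01+2^{-7}$.

Choose a uniform set $H$ of $v$ indices, and call the strings $A_x$ with $x\in H$ \emph{hidden}. Let $b=\lfloor100Uv/N\rfloor+1$. Modify the procedure so that it stops and accepts if it is about to make more than $b$ reads in hidden strings. This adds no rejections. On a uniform $Q$, the original run is independent of $H$, so it makes at most $Uv/N$ such reads in expectation. The modification therefore raises the acceptance probability by at most $0.01$.

Take positive queries from the hidden strings. The two error probabilities now sum to at most $0.01+(0.02+2^{-7})<0.04$. Fix the coins, the set $H$, and the other strings so that this bound still holds on average over the tuple $A$ of hidden strings. By Markov's inequality, the sum is at most $0.1$ for at least half of the tuples. Preprocessing leaves the data structure in one of at most $2^S$ states. Hence a fraction of at least $2^{-S-1}$ of all tuples have error at most $0.1$ and share one initial state.

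Starting the modified procedure from this state defines a $b$-probe tester; runs that never end are treated as accepting. Since $2^{-S-1}>2^{-v/100}$, Lemma~\ref{lem:tester} implies that $b^3\log_2(vn)>\gamma n$. Thus $b=\Omega((S/\log S)^{1/3})$, and $b\ge2$ for large $S$. Finally,
\[
U\ge\frac{(b-1)N}{100v}=\Omega\left(\frac{m}{S^{5/3}\log^{1/3}S}\right).\qedhere
\]
\end{proof}

\section{Application: Asymmetric Streaming Pattern Matching}\label{sec:app}
Take the pattern as the reference. Following~\cite{CEEGS}, a pattern matching problem is \emph{$z$-generic} if every occurrence is $(z+1)$-factorizable.

\begin{fact}[{\cite[Section~7]{CEEGS}}]\label{fact:generic}
Suppose that a $z$-generic problem has an online read-only algorithm with $\cO(\tau)$ extra space and time $g$ per text symbol. Suppose also that there is a streaming $z$-error suffix random access data structure with space $\cO(\tau)$, worst-case update time $u$, and query time $q$. Then the problem has an asymmetric streaming algorithm with space $\cO(\tau)$ and time $\cO(u+gq)$ per symbol. This bound is worst-case if $g$ is, and amortized otherwise.
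\end{fact}

Combining this with Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Let $k=z+1\le\tau$. If a $z$-generic problem has an online read-only algorithm with $\tO(\tau)$ extra space and time $g\ge1$ per symbol, then it has an asymmetric streaming algorithm with space $\tO(\tau)$ and time
\[
\tO\big(g+\min\{km/\tau^2,\ k^{7/2}m^3/\tau^{13/2}\}\big)
\]
per symbol. If the read-only algorithm is deterministic, then randomness is used only in the Las Vegas preprocessing of the pattern.
\end{corollary}

In particular, the overhead of the reduction is polylogarithmic already in $\tO(k^{7/13}m^{6/13})$ space, provided that $k\le m$. The previous threshold was $\sqrt{km}$.

\end{document}
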